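\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,bookmarks=false]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{cond}[subsubsection]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\bBun}{\overline{\Bun}{}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\rP}{\mathscr{P}}
\newcommand{\rQ}{\mathscr{Q}}
\newcommand{\rL}{\mathscr{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
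\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\title[Local acyclicity by gluing]{A gluing proof of local acyclicity for Drinfeld compactification with an Iwahori structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Yang proved that the twisted $!$-extension sheaves attached to the Bruhat strata in the Iwahori Drinfeld compactification $\bBun_B'$ are universally locally acyclic over $\Bun_G'$, under an explicit condition on degree and defect. That proof resolves the singularities by stable maps and Bott--Samelson varieties. We prove the same theorem, with the same condition and in every characteristic, without a resolution. By gluing two families of bundles along a Zariski cover of the curve, we show that the projection to $\Bun_G'$ is a product locally in the smooth topology, compatibly with the strata.
\end{abstract}

\maketitle

\section{Introduction}

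\subsection{Notations}
We work over an algebraically closed field $\kk$. Schemes are of finite type over $\kk$, and stacks are algebraic and locally of finite type. A \emph{sheaf} is a bounded complex of holonomic D-modules (if $\operatorname{char}\kk=0$) or of constructible $\ell$-adic sheaves ($\ell\neq\operatorname{char}\kk$).

Fix a connected reductive group $G$, a Borel subgroup $B$ and a maximal torus $T\subset B$. The Weyl group is $W$, the coweight lattice is $\Lambda$, and $\Lambda^{pos}$ is the monoid spanned by the positive coroots. We write $\nu\leq\mu$ if $\mu-\nu\in\Lambda^{pos}$.

Fix also a smooth connected projective curve $X$ of genus $g$ and a point $x\in X(\kk)$. An \emph{Iwahori structure} on a $G$-bundle on $X$ is a $B$-reduction of its fiber at $x$. Adding this datum to $\Bun_G$, $\Bun_B$ and the Drinfeld compactification $\bBun_B$ gives stacks $\Bun_G'$, $\Bun_B'$ and $\bBun_B'$. The projection $\bBun_B'\to\Bun_G'$ is denoted by $p_G'$.

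\subsection{Work of \cite{Camp} and \cite{Y1}}
Campbell \cite{Camp} showed that the twisted intersection cohomology sheaf of $\bBun_B$ is universally locally acyclic (ULA) over $\Bun_G$ where the degree is antidominant enough compared with the defect. His tool is a resolution of $\bBun_B$ by stable maps.

The stack $\Bun_B'$ has strata $\Bun_B^w$, $w\in W$. The main theorem of Yang \cite[Theorem 4.2.1]{Y1} is the analogous statement over $\Bun_G'$ for the twisted $!$-extension from $\Bun_B^w$. It is proved by combining stable maps with a marked point and the Bott--Samelson resolution. One has to study deformations of nodal curves, prove that the boundary has normal crossings, and check that every boundary stratum is smooth over $\Bun_G'$.

\subsection{Content of this paper}
We reprove Yang's theorem (Theorem \ref{main}). The idea is to show that the singularities do not change along $\Bun_G'$, without finding out what they are.

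Let $y$ be a point of $\bBun_B'$, and let the $B$-bundle $\rP$ be its saturation. Take a smooth chart $S$ of $\bBun_B'$ at $y$, and a smooth chart $M$ at $\rP$ of the stack of $B$-bundles framed at $x$. Over an open subset $\Omega\subset S\times M$ we form a new family, using the family over $S$ near $x$ and the defect, and the family over $M$ on the rest of the curve. Restricting it to the two axes shows that both maps
\[
\bBun_B'\longleftarrow\Omega\longrightarrow S\times\Bun_G'
\]
are smooth (Proposition \ref{product}). The strata on $\Omega$ come from $S$, and any sheaf on $S\times\Bun_G'$ which comes from $S$ is ULA over $\Bun_G'$. This proves the untwisted theorem. The twisting is handled by a short lemma on invertible functions.

Section \ref{sec2} recalls the definitions, Section \ref{sec3} contains the gluing, and Section \ref{sec4} deduces the theorem. No result of \cite{Camp} or \cite{Y1} is used.

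\subsection{Relation with \cite{BG} and other work}
The method is closest to that of Braverman and Gaitsgory \cite[Theorem 5.1.5]{BG}; see \cite{Lys} for a twisted version. They prove local acyclicity for the other projection, to $\Bun_T$, by Hecke modifications away from the defect. The idea of obtaining local acyclicity from such modifications is theirs. The principle that singularities of quasi-map spaces are local on the curve is due to Drinfeld, see \cite{BFGM,GN}. For a recent use of smooth correspondences to compare intersection cohomology complexes, see \cite[Section 14.2]{TY}. Local acyclicity over $\Bun_G$ was stated by Gaitsgory \cite[Proposition 7.9]{G}; Campbell reports in \cite[Section 1.3]{Camp} that he could not complete the argument suggested there.

Lemma \ref{smooth} is a standard computation, versions of which occur in \cite{BFGM,Camp,Y1}. Lemma \ref{units} is a variant of Rosenlicht's lemma on units on a product. Our contribution is the gluing in Proposition \ref{product}, which needs a hypothesis on the saturation only and therefore gives the bound of \cite{Y1} with no loss.

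\subsection{Application}
Theorem \ref{main} is an input to the equivalence between the twisted Whittaker category on the affine flags and representations of the mixed quantum group \cite{Y2}. As explained in \cite[Section 1.5]{Y1}, it shows that the functors defined by a $!$-extension kernel and a $*$-extension kernel are Verdier dual. This input can thus be obtained without stable maps. The resolution constructed in \cite{Y1} is of independent interest, and our argument does not produce one.

\section{Drinfeld compactification}\label{sec2}

\subsection{Generalized $B$-bundles}
We follow \cite[Section 1]{BG}. For a dominant weight $\check\lambda$, let $\mathcal V^{\check\lambda}$ be the Weyl module.

\begin{definition}
A \emph{generalized $B$-bundle} $\xi$ on a scheme consists of a $G$-bundle $\rP_G$, a $T$-bundle $\rP_T$, and maps
$\kappa^{\check\lambda}\colon\check\lambda(\rP_T)\to\mathcal V^{\check\lambda}_{\rP_G}$,
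one for each dominant $\check\lambda$, subject to the Pl\"ucker relations. Its \emph{degenerate locus} is the closed subset where some $\kappa^{\check\lambda}$ vanishes.
\end{definition}

Away from the degenerate locus, $\xi$ is the same thing as a $B$-bundle. Generalized $B$-bundles can be pulled back, and they can be glued along Zariski covers, since this is true of bundles and maps between them.

An $S$-point of $\bBun_B'$ is a generalized $B$-bundle on $X\times S$ whose degenerate locus contains no fiber of $X\times S\to S$, together with a $B$-reduction of $\rP_G|_{x\times S}$. The open substack $\Bun_B'$ is where the degenerate locus is empty.

\subsection{Degree and defect}
Let $y$ be a $\kk$-point of $\bBun_B'$. Its \emph{degree} is $\lambda=\deg\rP_T$. Its \emph{defect} is the coweight $\nu$ such that each $\kappa^{\check\lambda}$ has $\langle\check\lambda,\nu\rangle$ zeros, counted with multiplicity. Since $G/B$ is proper, the $B$-reduction of $\rP_G$ given away from the degenerate locus extends to $X$. The resulting $B$-bundle $\rP$ is the \emph{saturation} of $y$. The line bundle $\check\lambda(\rP)$ is the saturation of the image of $\kappa^{\check\lambda}$, so
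\begin{equation}\label{deg}
\deg\rP=\lambda+\nu .
\end{equation}
For $\mu\in\Lambda^{pos}$, the points of degree $\lambda$ and defect $0\leq\nu\leq\mu$ form an open substack $\bBun^{\prime,\lambda}_{B,\leq\mu}$.

\subsection{Relative position}
A point of $\Bun_B'$ gives two $B$-reductions of $\rP_G|_x$, hence a point of $B\backslash G/B$. Let $\Bun_B^w$ be the preimage of the Bruhat cell of $w\in W$. It is smooth, being a fibration in Schubert cells over $\Bun_B$. We write $\bBun_B^w$ for its closure in $\bBun_B'$, and $\bBun^{w,\lambda}_{B,\leq\mu}$ for the intersection of this closure with $\bBun^{\prime,\lambda}_{B,\leq\mu}$.

\subsection{Smoothness lemma}
The hypothesis of \cite{Y1} on $\lambda\in\Lambda$ and $\mu\in\Lambda^{pos}$ is as follows.

\begin{cond}\label{X}
The inequality $\langle\check\alpha,\lambda+\mu'\rangle>2g-1$ holds whenever $\check\alpha$ is a negative root and $0\leq\mu'\leq\mu$.
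\end{cond}

A \emph{framing} of a bundle on $X$ is a trivialization of its fiber at $x$. Let $\Bun_B^{\fr}$ and $\Bun_G^{\fr}$ be the stacks of framed bundles. Both are smooth.

\begin{lem}\label{smooth}
Let $\rP$ be a $B$-bundle on $X$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If Condition \ref{X} holds and $\rP$ is the saturation of a $\kk$-point of $\bBun^{\prime,\lambda}_{B,\leq\mu}$, then
\begin{equation}\label{van}
H^1\bigl(X,(\fg/\fb)_{\rP}(-x)\bigr)=0 .
\end{equation}
\item If \eqref{van} holds, then $\Bun_B^{\fr}\to\Bun_G^{\fr}$ is smooth at $\rP$, for any framing.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The bundle $(\fg/\fb)_{\rP}(-x)$ is an iterated extension of the line bundles $\check\alpha(\rP)(-x)$, for $\check\alpha$ a negative root. By \eqref{deg}, their degrees are $\langle\check\alpha,\lambda+\nu\rangle-1>2g-2$, so they have no $H^1$.

(2). Both stacks are smooth, so it is enough that the map on first order deformations
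$H^1(X,\fb_{\rP}(-x))\to H^1(X,\fg_{\rP}(-x))$
be surjective. Its cokernel is the group in \eqref{van}.
\end{proof}

\section{Local product structure of $\bBun_B'$}\label{sec3}

\subsection{Two standard facts}

\begin{lem}\label{triv}
A $B$-bundle on a quasi-projective scheme is trivial on a Zariski neighborhood of any finite set of closed points.
\end{lem}

\begin{proof}
The set lies in an affine open subset. Over its semilocal ring, all $\mathbb G_m$-torsors and $\mathbb G_a$-torsors are trivial. Hence so are all $B$-torsors, as $B$ is an iterated extension of these groups. A trivialization spreads out to a neighborhood.
\end{proof}

\begin{lem}\label{axis}
Let $S$ and $M$ be schemes, $\Omega\subset S\times M$ an open neighborhood of a $\kk$-point $(s,m)$, and $h\colon\Omega\to Z$ a map to a stack. If the restriction of $h$ to $\Omega\cap(s\times M)$ is smooth at $(s,m)$, then so is $(\pr_S,h)\colon\Omega\to S\times Z$.
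\end{lem}

\begin{proof}
The source and target of $(\pr_S,h)$ are flat over $S$, and the map between their fibers over $s$ is smooth at $(s,m)$. Pull back to an atlas of $Z$ and apply the fiberwise criterion of smoothness \cite[11.3.10 and 17.5.1]{EGA}.
\end{proof}

\subsection{Construction of the product chart}

\begin{prop}\label{product}
Let $y$ be a $\kk$-point of $\bBun_B'$ whose saturation $\rP$ satisfies \eqref{van}. There exist a scheme $S$ with a smooth map $a\colon S\to\bBun_B'$, a smooth connected scheme $M$, an open neighborhood $\Omega\subset S\times M$ of a $\kk$-point $(s,m)$, and a map $b\colon\Omega\to\bBun_B'$ with $b(s,m)\simeq y$, such that the following hold. Here $q\colon\Omega\to S$ is the projection.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $b^{-1}(\Bun_B^w)=q^{-1}a^{-1}(\Bun_B^w)$ for every $w\in W$.
\item The map $b$ is smooth.
\item The map $(q,p_G'\circ b)\colon\Omega\to S\times\Bun_G'$ is smooth.
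\end{enumerate}
\end{prop}

\begin{proof}
Let $E\subset X$ be the finite set consisting of $x$ and the degenerate locus of $y$. The generalized $B$-bundle of $y$ equals $\rP$ on $X\smallsetminus E$, and the two have the same $G$-bundle on all of $X$. Below, a bundle and its pullbacks are denoted by the same letter, and subscripts $s$, $m$ denote fibers.

\smallskip
\emph{The family over $M$.} Choose a framing of $\rP$, and a smooth map $M\to\Bun_B^{\fr}$ from a connected affine scheme taking a point $m$ to $\rP$. It is given by a framed $B$-bundle $\rQ$ on $X\times M$ with $\rQ_m=\rP$.

By Lemma \ref{triv}, we can trivialize $\rQ$ on an open set $U\supset E\times m$. Shrink $M$ so that $x\times M\subset U$. Multiply the trivialization by a map $M\to B$ so that it agrees with the framing on $x\times M$. Over $m$, it gives a trivialization of $\rP$ on $U_m$. Replace $U$ by $U\cap(U_m\times M)$. Both $\rQ$ and $\rP$ are now trivialized on $U$, so we get an isomorphism
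\[
\alpha\colon\rP|_U\isoto\rQ|_U ,
\]
which is the identity over $m$ and respects the framings.

\smallskip
\emph{The family over $S$.} Choose a smooth map $a\colon S\to\bBun_B'$ from an affine scheme taking a point $s$ to $y$. Let $\xi$ be the corresponding generalized $B$-bundle on $X\times S$.

The set $X\smallsetminus U_m$ is finite and disjoint from $E$. By Lemma \ref{triv}, $(X\smallsetminus U_m)\times s$ has an open neighborhood $V\subset(X\smallsetminus E)\times S$ on which $\xi$ is an honest $B$-bundle and can be trivialized. Over $s$, this gives a trivialization of $\rP$ on $V_s$. Replacing $V$ by $V\cap(V_s\times S)$, we get as before an isomorphism
\[
\beta\colon\xi|_V\isoto\rP|_V ,
\]
which is the identity over $s$.

\smallskip
\emph{Gluing.} We have $U_m\cup V_s=X$. As $X$ is proper, $(s,m)$ has an open neighborhood $\Omega\subset S\times M$ such that the preimages $U_\Omega$ and $V_\Omega$ of $U$ and $V$ cover $X\times\Omega$. Define a generalized $B$-bundle $\zeta$ on $X\times\Omega$ by
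\[
\zeta|_{U_\Omega}=\xi,\qquad \zeta|_{V_\Omega}=\rQ,\qquad
\text{glued on $U_\Omega\cap V_\Omega$ by }\ \xi\xrightarrow{\ \beta\ }\rP\xrightarrow{\ \alpha\ }\rQ .
\]
Since $x\times\Omega\subset U_\Omega$, we may give $\zeta$ the Iwahori structure of $\xi$. The families $\zeta$ and $\xi$ on $X\times\Omega$ coincide on $U_\Omega$, and neither degenerates on $V_\Omega$, so they have the same degenerate locus. In particular, $\zeta$ defines a map $b\colon\Omega\to\bBun_B'$.

\smallskip
(1). The stratum $\Bun_B^w$ is defined by the emptiness of the degenerate locus and a condition at $x$. The families $\zeta$ and $\xi$ have the same degenerate locus, and they coincide near $x\times\Omega$, Iwahori structures included.

\smallskip
(2). Restrict to $\Omega\cap(S\times m)$. There $\rQ=\rP$ and $\alpha$ is the identity, so the gluing map is $\beta$. This isomorphism is defined on all of $V$, so $\zeta\simeq\xi$, compatibly with the Iwahori structures. Thus $b$ restricts to the smooth map $a$, and $b(s,m)\simeq y$. By Lemma \ref{axis} with the factors exchanged, $(\pr_M,b)\colon\Omega\to M\times\bBun_B'$ is smooth at $(s,m)$. Since $M$ is smooth, $b$ is smooth at $(s,m)$.

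\smallskip
(3). The framing of $\rP$ turns the Iwahori structure of $y$ into a point $\epsilon\in G/B$. Let $e\colon\Bun_G^{\fr}\to\Bun_G'$ equip a framed bundle with the Iwahori structure $\epsilon$. This is a torsor under the Borel subgroup stabilizing $\epsilon$, so it is smooth.

Restrict to $\Omega\cap(s\times M)$. There $\beta$ is the identity, so the $G$-bundle of $\zeta$ is glued from $\rP\times^BG$ and $\rQ\times^BG$ by $\alpha$. This isomorphism is defined on all of $U$, so the glued bundle is $\rQ\times^BG$. Since $\alpha$ respects the framings, its Iwahori structure is $\epsilon$ in the framing of $\rQ$. Thus $p_G'\circ b$ restricts to the composition
\[
M\longrightarrow\Bun_B^{\fr}\longrightarrow\Bun_G^{\fr}\xrightarrow{\ e\ }\Bun_G' ,
\]
which is smooth at $m$ by Lemma \ref{smooth}(2). By Lemma \ref{axis}, $(q,p_G'\circ b)$ is smooth at $(s,m)$.

Finally, shrink $\Omega$ around $(s,m)$ so that the maps in (2) and (3) are smooth everywhere.
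\end{proof}

\section{Universal local acyclicity of extension sheaves}\label{sec4}

\subsection{Twisted setting}
Let $\rL$ be the line bundle on $\bBun_B'$ with fibers
\[
\det R\Gamma(X,\fg_{\rP_G})\otimes\det R\Gamma(X,\fg_{\rP_T})^{-1}.
\]
Over $\Bun_B'$, the bundle $\fg_{\rP_T}$ is the associated graded of a filtration of $\fg_{\rP_G}$, and this trivializes $\rL$ canonically. We will use nothing else about $\rL$.

Let $c$ be a multiplicative local system on $\mathbb G_m$. A \emph{twisted sheaf} is a sheaf on the $\mathbb G_m$-torsor of $\rL$ which is equivariant against $c$. A trivialization of $\rL$ identifies twisted sheaves with ordinary ones. Multiplying the trivialization by an invertible function $u$ tensors the ordinary sheaf with $u^*c$.

The canonical trivialization makes the constant sheaf on $\Bun_B^w$ into a twisted sheaf. Its $!$-extension to $\bBun_B'$ is $j^c_{!,\bBun_B^w}$, and the restriction of the latter to $\bBun^{\prime,\lambda}_{B,\leq\mu}$ is $j^c_{!,\bBun^{w,\lambda}_{B,\leq\mu}}$. It is supported on $\bBun^{w,\lambda}_{B,\leq\mu}$.

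\subsection{Main theorem}

\begin{thm}[{\cite[Theorem 4.2.1]{Y1}}]\label{main}
Assume Condition \ref{X} for $\lambda\in\Lambda$ and $\mu\in\Lambda^{pos}$. For every $w\in W$ and every $c$, the twisted sheaf $j^c_{!,\bBun^{w,\lambda}_{B,\leq\mu}}$ is ULA with respect to $p_G'\colon\bBun^{w,\lambda}_{B,\leq\mu}\to\Bun_G'$.
\end{thm}

We use four formal properties of the ULA condition over a smooth stack $Z$.
\begin{enumerate}[label=(\alph*)]
\item For any sheaf on a scheme $S$, its pullback to $S\times Z$ is ULA.
\item The condition is preserved by smooth pullback on the source, and can be checked on a smooth cover of the source.
\item It is preserved by tensoring with a local system of rank one.
\item It is preserved by direct image along a finite map over $Z$. For a closed embedding, it can be checked after direct image.
\end{enumerate}
For $\ell$-adic sheaves, (a) is \cite[Corollaire 2.16]{Del}, (c) is clear from the definition, and for (b) and (d) see \cite[Section 5.1]{BG}. For D-modules, embed the source locally in a scheme smooth over $Z$. The condition then says that the characteristic variety contains no nonzero covector coming from $Z$, and (a)--(d) are standard properties of characteristic varieties \cite[Chapter 2]{HTT}. By (b) and (c), a twisted sheaf is ULA if and only if the ordinary sheaves obtained from local trivializations of $\rL$ are.

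The following lemma deals with the twisting.

\begin{lem}\label{units}
Let $S$ be a normal scheme, $S^\circ\subset S$ a dense open subset, and $M$ a smooth connected scheme with a $\kk$-point $m$. Let $\Omega\subset S\times M$ be an open subset containing $S\times m$, with projection $q\colon\Omega\to S$. Then any invertible function $u$ on $q^{-1}(S^\circ)$ has the form $v\cdot q^*u_0$, with $v$ invertible on $\Omega$ and $u_0$ invertible on $S^\circ$.
\end{lem}

\begin{proof}
Put $u_0=u|_{S^\circ\times m}$ and $v=u/q^*u_0$. Since $\Omega$ is normal, it suffices to show that $v$ has order zero along each prime divisor in the complement of $q^{-1}(S^\circ)$. The map $q$ is smooth with irreducible fibers, so such a divisor is $q^{-1}(D)$ for a prime divisor $D\subset S\smallsetminus S^\circ$. Let $n$ be the order of $v$ along it.

Shrink $S$ around the generic point of $D$, so that $S\smallsetminus S^\circ=D$ and the ideal of $D$ is generated by a function $t$. Then $v\cdot q^*t^{-n}$ has neither zeros nor poles, so it is invertible on $\Omega$. As $v=1$ on $S^\circ\times m$, restriction to $S\times m$ shows that $t^{-n}$ is invertible on $S$. Hence $n=0$.
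\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y$ be a $\kk$-point of $\bBun^{\prime,\lambda}_{B,\leq\mu}$. By Lemma \ref{smooth}(1), Proposition \ref{product} applies to $y$, and we keep its notation. As $y$ varies, the images of the smooth maps $b$ cover $\bBun^{\prime,\lambda}_{B,\leq\mu}$. So by (b) and (d) it suffices to prove that $b^*j^c_{!,\bBun_B^w}$ is ULA with respect to $f:=p_G'\circ b$ near $(s,m)$.

Shrink $\Omega$ and choose a trivialization of $b^*\rL$. Then shrink $S$ so that $S\times m\subset\Omega$. Put $S^w=a^{-1}(\Bun_B^w)$ and
\[
\Omega^w=b^{-1}(\Bun_B^w)=q^{-1}(S^w).
\]
On $\Omega^w$, the chosen trivialization is the canonical one times an invertible function $u$. It therefore identifies $b^*j^c_{!,\bBun_B^w}$ with the $!$-extension of $u^*c$ from $\Omega^w$ to $\Omega$.

Let $\widetilde S$ be the normalization of the reduced closure of $S^w$ in $S$. Since $S^w$ is smooth, it is a dense open subset of $\widetilde S$. Put $\widetilde\Omega=\Omega\times_S\widetilde S$, with projections $\pi\colon\widetilde\Omega\to\Omega$ and $\tilde q\colon\widetilde\Omega\to\widetilde S$. The map $\pi$ is finite, $\widetilde\Omega$ is an open subset of $\widetilde S\times M$ containing $\widetilde S\times m$, and $\tilde q^{-1}(S^w)=\Omega^w$.

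By Lemma \ref{units}, $u=v\cdot\tilde q^*u_0$ with $v$ invertible on $\widetilde\Omega$ and $u_0$ invertible on $S^w$. Since $c$ is multiplicative, $u^*c\simeq v^*c\otimes\tilde q^*u_0^*c$ on $\Omega^w$. Let $\cF$ be the $!$-extension of $u_0^*c$ from $S^w$ to $\widetilde S$. Extending $u^*c$ first to $\widetilde\Omega$ and then applying $\pi_!=\pi_*$, we obtain
\begin{equation}\label{formula}
b^*j^c_{!,\bBun_B^w}\simeq\pi_*\bigl(v^*c\otimes\tilde q^*\cF\bigr).
\end{equation}

The map $(\tilde q,f\circ\pi)\colon\widetilde\Omega\to\widetilde S\times\Bun_G'$ is smooth, being a base change of the map in Proposition \ref{product}(3). By (a) and (b), $\tilde q^*\cF$ is ULA over $\Bun_G'$. By (c) and (d), so is the right hand side of \eqref{formula}.
\end{proof}

\begin{rem}
The theorem also holds for the $*$-extension and the intermediate extension. Both commute with smooth pullback (up to shift), with tensoring by $v^*c$, and with the finite direct image $\pi_*$. So \eqref{formula} remains true, up to shift, with $\cF$ the corresponding extension of $u_0^*c$.
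\end{rem}

\begin{rem}
Condition \ref{X} entered only through \eqref{van}. The sheaves are therefore ULA near every point whose saturation satisfies \eqref{van}. If the framings and the Iwahori structures are omitted, the same proof shows that the three twisted extension sheaves on $\bBun_B$ are ULA over $\Bun_G$ near every point whose saturation $\rP$ has $H^1(X,(\fg/\fb)_{\rP})=0$. This is the situation of \cite[Theorem 4.2.1]{Camp}.
\end{rem}

\begin{thebibliography}{BFGM}

\bibitem[BFGM]{BFGM} A.~Braverman, M.~Finkelberg, D.~Gaitsgory, I.~Mirkovi\'c, \emph{Intersection cohomology of Drinfeld's compactifications}, Selecta Math. (N.S.) 8 (2002), 381--418.

\bibitem[BG]{BG} A.~Braverman, D.~Gaitsgory, \emph{Geometric Eisenstein series}, Invent. Math. 150 (2002), 287--384.

\bibitem[Camp]{Camp} J.~Campbell, \emph{A resolution of singularities for Drinfeld's compactification by stable maps}, J. Algebraic Geom. 28 (2019), 153--167; arXiv:1606.01518.

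\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in: Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem[EGA]{EGA} A.~Grothendieck, J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES 28 (1966) and 32 (1967).

\bibitem[G]{G} D.~Gaitsgory, \emph{Twisted Whittaker model and factorizable sheaves}, Selecta Math. (N.S.) 13 (2008), 617--659; arXiv:0705.4571.

\bibitem[GN]{GN} D.~Gaitsgory, D.~Nadler, \emph{Spherical varieties and Langlands duality}, Mosc. Math. J. 10 (2010), 65--137.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, \emph{D-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem[Lys]{Lys} S.~Lysenko, \emph{Geometric Eisenstein series: twisted setting}, arXiv:1409.4071.

\bibitem[TY]{TY} R.~Travkin, R.~Yang, \emph{Iwahori Gaiotto conjecture for cotangent type}, arXiv:2610.08243.

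\bibitem[Y1]{Y1} R.~Yang, \emph{A resolution of singularities of Drinfeld compactification with an Iwahori structure}, arXiv:2104.09862.

\bibitem[Y2]{Y2} R.~Yang, \emph{Twisted Whittaker category on affine flags and the category of representations of the mixed quantum group}, Compos. Math. 160 (2024).

\end{thebibliography}

\end{document}
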